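\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tb}{\overline{\mathbb{T}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\cost}{cost}

\title{Dimensions of Tropical Representations of Plactic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
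We show that the least dimension of a faithful tropical representation of the plactic monoid of rank $n$ lies between $2^{n-1}$ and $2^{n-1}+3$. If $+\infty$ is allowed as a matrix entry, then the least dimension is exactly $2^{n-1}$. We also prove that this monoid embeds in a finite direct power of the semigroup of $d \times d$ tropical matrices if and only if $d \geq \binom{n}{\floor{n/2}}$.
\end{abstract}
\maketitle

\section{Introduction}
The plactic monoid $\Pb_n$ is the monoid of semistandard Young tableaux with entries at most $n$. It originates in the work of Schensted \cite{Sch} and Knuth \cite{Knuth}, and its theory was developed by Lascoux and Sch\"utzenberger \cite{LS}. Much of the recent progress on its algebraic structure has come from representing it by matrices over the tropical semiring $\T$.

Izhakian \cite{Izh} and Cain, Klein, Kubat, Malheiro and Okni\'nski \cite{CKKMO} embedded $\Pb_3$ in the direct square of $UT_3(\T)$, the semigroup of $3 \times 3$ upper triangular tropical matrices, and Izhakian asked whether faithful tropical representations exist in higher rank. Johnson and Kambites \cite{JK} answered this with a representation of dimension $2^n$, made up of blocks of sizes $\binom{n}{k}$. This leaves the quantitative form of the problem: how large must a faithful representation be? In particular, is there one of polynomial dimension, or an embedding in a product of small matrix semigroups as in rank 3?

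The only earlier lower bounds that we know of come from semigroup identities. Together, \cite[Theorem 4.4]{JK} and \cite[Theorem 3.4]{Aird1} show that a faithful upper triangular representation has dimension at least $n$. Identities cannot give more than a quadratic bound, because $\Pb_n$ lies in the variety generated by $UT_d(\T)$ for $d = \floor{n^2/4}+1$ \cite{JK}.

In this paper we determine the least dimension to within an additive constant. Every faithful tropical representation of $\Pb_n$, triangular or not, has dimension at least $2^{n-1}$, and there is an upper triangular one of dimension $2^{n-1}+3$. We do not decide among the four remaining values, but we obtain exact answers to two closely related questions. Over the semiring obtained by adjoining $+\infty$ to $\T$, the least dimension is $2^{n-1}$. For embeddings in finite direct products, the least possible size of the largest factor is $\binom{n}{\floor{n/2}}$.

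One step of our proof uses an idea of Aird \cite[Lemma 3.8]{Aird2}, who split a path in the Johnson--Kambites representation into its meet and its join with a fixed node, and used this to construct identities of $\Pb_n$. We use the same splitting to check that certain elements have Johnson--Kambites matrices that differ in a single entry, the corner of the $k$th block. We then show that the diagonal of any representation separating such elements contains a distorted copy of the $k$th layer of the Boolean cube. Copies of different layers may overlap, and we find exactly how much overlap is possible. There is an analogy with the work of Mazorchuk and Steinberg \cite{MS} on the least dimension of a faithful linear representation of the $0$-Hecke monoid, although we do not use their results.

There are three further sections. Section~\ref{prelim} fixes notation. In Section~\ref{paths} we apply the splitting of paths, and extract a combinatorial structure from an arbitrary faithful representation. In Section~\ref{dims} we prove the lower bounds and construct the small representations.

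\section{Preliminaries} \label{prelim}
Throughout, $n \geq 3$. We write $[m] = \{1,\dots,m\}$, $\N = \{1,2,\dots\}$ and $\N_0 = \N \cup \{0\}$. The length of a word $w$ is $|w|$, and $|w|_i$ counts the occurrences of the letter $i$. A \emph{scattered subword} of $w$ is a word obtained by deleting letters from $w$. Vectors are compared coordinatewise unless we say otherwise, $\varepsilon_j$ is the $j$th unit vector, $\one$ is the all-ones vector, and $|p| = \ip{\one}{p}$ for $p \in \N_0^{n-1}$.

The monoid $\Pb_n$ has generating set $[n]$ and defining relations
\[ yzx = yxz \quad (x < y \leq z), \qquad zxy = xzy \quad (x \leq y < z). \]
Its identity is denoted by $e$. The relations preserve length, so $|x|$ is defined for $x \in \Pb_n$.

The \emph{tropical semiring} $\T$ is $\R \cup \{-\infty\}$ with the operations $\max$ and $+$. We write $\Tb$ for the semiring $\T \cup \{+\infty\}$, in which $(-\infty) + (+\infty) = -\infty$. An element of $\Tb$ is \emph{finite} if it is real. Matrices are multiplied by the rule $(AB)_{s,u} = \max_t (A_{s,t} + B_{t,u})$. The semigroups of all $d \times d$ matrices and of those with $-\infty$ below the diagonal are denoted by $M_d$ and $UT_d$. A \emph{representation} of \emph{dimension} $d$ is a semigroup morphism to $M_d(\T)$ or $M_d(\Tb)$, and it is \emph{faithful} if it is injective.

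The \emph{pattern} of a matrix is obtained by replacing its finite entries by $0$. Taking patterns is a morphism from $M_d(\Tb)$ to a finite semigroup. Call a function $\N \to \Tb$ \emph{eventually affine} if, for all large arguments, it is constantly $-\infty$, constantly $+\infty$, or equal to a real affine function.

\begin{lemma} \label{affine}
For each $C \in M_d(\Tb)$ there is a positive multiple $g$ of $d!$ such that, for every $A \in M_d(\Tb)$, each entry of $C^{gM}A$ is an eventually affine function of $M$.
\end{lemma}
\begin{proof}
Eventually affine functions are closed under finite maxima and the addition of constants, so it is enough to treat the entries of $C^{gM}$. For a matrix over $\T$, the existence of a $g$ making these eventually affine is the ultimate periodicity of max-plus matrix powers \cite{DS}, and any multiple of $g$ also works. In general, apply this to the matrix $C'$ obtained from $C$ by changing $+\infty$ to $-\infty$, and pass to a multiple of $g$ for which the pattern of $C^g$ is idempotent. The positions of $+\infty$ in $C^{gM}$ then do not depend on $M$, and all other entries agree with those of $(C')^{gM}$.
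\end{proof}

For $S \subseteq [n]$, put $h_j(S) = |S \cap [j]|$ and $h(S) = (h_1(S),\dots,h_{n-1}(S))$. Write $S \preceq T$ if $|S| = |T|$ and $h(S) \geq h(T)$. For sets of equal size, this says that the $i$th smallest element of $S$ is at most that of $T$ for every $i$. We denote the resulting poset of all subsets by $\Lambda$, and the subposet of $k$-subsets by $\Lambda_k$. The least and greatest elements of $\Lambda_k$ are $\bot_k = [k]$ and $\top_k = [n] \setminus [n-k]$.

We also use the usual description of $\Lambda_k$ by Young diagrams. Give the set of \emph{boxes} $R_k = [k] \times [n-k]$ the product order, and give the box $(\alpha,\beta)$ the \emph{colour} $k - \alpha + \beta$. Then $\Lambda_k$ is isomorphic to the lattice of down-sets of $R_k$. The empty down-set corresponds to $\bot_k$, and adding a box of colour $j$ replaces the element $j$ by $j+1$, which subtracts $\varepsilon_j$ from $h$. Boxes of one colour form a chain, and the colours of incomparable boxes differ by at least 2. Meet and join are intersection and union of down-sets, so
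\begin{equation} \label{modular}
h(S \wedge U) + h(S \vee U) = h(S) + h(U) \qquad (S,U \in \Lambda_k).
\end{equation}

\section{Plactic Paths} \label{paths}
We first recall the representation of Johnson and Kambites. A word $w_1 \cdots w_m$ is \emph{readable} from $S$ to $T$ if there are sets $S \preceq P_1 \preceq \cdots \preceq P_m \preceq T$ with $w_i \in P_i$ for all $i$.

\begin{theorem}[{\cite[Section 2]{JK}}] \label{JKthm}
There is a faithful representation $\rho$ of $\Pb_n$ by tropical matrices indexed by $\Lambda$, given as follows. If $S \preceq T$, then $\rho(w)_{S,T}$ is the greatest length of a scattered subword of $w$ readable from $S$ to $T$. Otherwise $\rho(w)_{S,T} = -\infty$.
\end{theorem}

For $j \in [n-1]$, consider the decreasing words
\[ a_j = j \cdots 2\,1, \qquad b_j = n \cdots (j+1), \qquad c = b_ja_j = n \cdots 2\,1. \]
For $p \in \N_0^{n-1}$, write $a^p = \prod_j a_j^{p_j}$ and $b^p = \prod_j b_j^{p_j}$.

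\begin{lemma} \label{columns}
The element $c$ is central and cancellable in $\Pb_n$. The $a_j$ commute with one another, as do the $b_j$. Moreover, $b^pa^p = c^{|p|}$, and for $S \preceq T$ and $w \in \Pb_n$,
\[ \rho(cw)_{S,T} = |S| + \rho(w)_{S,T}, \qquad \rho(a^pb^p)_{S,T} = |S||p| + \ip{p}{h(S)-h(T)}. \]
\end{lemma}
\begin{proof}
Suppose that $w_1 > \cdots > w_m$ is read from $S$ to $T$ through $P_1,\dots,P_m$. The positive integers $h_{w_i}(P_i)$ strictly decrease with $i$, so $m \leq h_{w_1}(S)$. Since every word with letters in $S$ is readable, $\rho(a_j)_{S,T} = h_j(S)$ and $\rho(c)_{S,T} = |S|$. Counting instead the elements of $P_i$ that are at least $w_i$ gives $\rho(b_j)_{S,T} = |T| - h_j(T)$.

On $\Lambda_k$, the matrix $\rho(c)$ is therefore $\rho(e)$ with $k$ added to each entry. This proves the claims about $c$. As $h$ reverses order, multiplying the matrices gives
\[ \rho(a^p)_{S,T} = \ip{p}{h(S)}, \qquad \rho(b^p)_{S,T} = |T||p| - \ip{p}{h(T)}, \]
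whatever the order of the factors. The remaining claims follow from this, the faithfulness of $\rho$, and $b_ja_j = c$.
\end{proof}

The following definition isolates the features of $\Lambda$ that we shall find in every faithful representation. The relation in it need not be transitive.

\begin{definition}
A \emph{height system} is a finite set $Z$ with a reflexive relation $\preceq$ and a map $h \colon Z \to \R^{n-1}$ such that
\begin{enumerate}
\item[(H1)] if $s \preceq t$, then $h(s) \geq h(t)$;
\item[(H2)] if $z_0 \preceq z_1 \preceq \cdots \preceq z_m$ and $z_0 \preceq z_m$, then $z_i \preceq z_j$ for all $i \leq j$.
\end{enumerate}
A sequence $\gamma = (z_0,\dots,z_m)$ as in (H2) is a \emph{path} with $m$ \emph{steps}. A \emph{tariff} is a sequence $\q = (q_1,\dots,q_m)$ of vectors in $\N_0^{n-1}$, with $m \geq 1$. We put
\[ \cost_\q(\gamma) = \sum_{i=1}^m \ip{q_i}{h(z_{i-1}) - h(z_i)} \geq 0. \]
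For $s \preceq t$, let $K_{s,t}(\q)$ be the least cost of a path from $s$ to $t$ with $m$ steps. Two tariffs are \emph{equivalent in $Z$} if they have the same $K_{s,t}$ for all $s \preceq t$. A tariff is \emph{free in $Z$} if all these numbers are zero.
\end{definition}

Clearly $\Lambda$ is a height system, and we can encode its costs by elements of $\Pb_n$. When comparing two tariffs, fix an integer $P$ greater than all their coordinates, and an integer $L$ greater than $\sum_i |P\one - q_i|$ for each of them. For $N \in \N$, put $p_i = N(P\one - q_i)$ and
\begin{equation} \label{test}
x_N(\q) = c^{NL - \sum_i |p_i|}\, a^{p_1}b^{p_1} \cdots a^{p_m}b^{p_m}.
\end{equation}
This element has length $nNL$. By Lemma~\ref{columns}, for $S \preceq T$,
\[ \rho(x_N(\q))_{S,T} = NL|S| + NP\ip{\one}{h(S)-h(T)} - NK_{S,T}(\q). \]
Hence, by Theorem~\ref{JKthm},
\begin{equation} \label{equiv}
x_N(\q) = x_N(\q') \iff \q \text{ and } \q' \text{ are equivalent in } \Lambda.
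\end{equation}

The next lemma is Aird's splitting of paths \cite[Lemma 3.8]{Aird2}, expressed in terms of costs.

\begin{lemma} \label{split}
If $S \preceq U \preceq T$ in $\Lambda$, then $K_{S,U}(\q) + K_{U,T}(\q) \leq K_{S,T}(\q)$ for every tariff $\q$. In particular, if $K_{S,T}(\q) = 0$, then $K_{S',T'}(\q) = 0$ whenever $S \preceq S' \preceq T' \preceq T$.
\end{lemma}
\begin{proof}
Take a cheapest path from $S$ to $T$. The meets of its nodes with $U$ form a path from $S$ to $U$, and their joins with $U$ form a path from $U$ to $T$. By (\ref{modular}), the costs of these two paths sum to the original cost. The last statement follows because costs are non-negative.
\end{proof}

We identify a non-empty word $j_1 \cdots j_m$ over the set of colours $[n-1]$ with the tariff $(\one - \varepsilon_{j_1},\dots,\one - \varepsilon_{j_m})$. A path has cost zero for this tariff exactly when, for each $i$, its $i$th step changes no coordinate of $h$ other than $h_{j_i}$. In $\Lambda$, such a step either stays still or adds one box of colour $j_i$.

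Fix $k \in [n-1]$ and a linear extension of $R_k$. Let $v$ be the word listing the colours of the boxes in this order, and for $B \in R_k$ let $v_B$ be obtained by deleting the letter belonging to $B$. Choose a word $u$ over $[n-1] \setminus \{k\}$ and a word $u'$ over $[n-1] \setminus \{n-k\}$, each containing all words of length $n^2$ over its alphabet as scattered subwords.

\begin{lemma} \label{corner}
The tariff $uvu'$ is free in $\Lambda$. For every $B \in R_k$ and all $S \preceq T$,
\[ K_{S,T}(uv_Bu') = \begin{cases} 1 & \text{if } (S,T) = (\bot_k,\top_k), \\ 0 & \text{otherwise.} \end{cases} \]
\end{lemma}
\begin{proof}
Let $B = (\alpha,\beta)$. By Lemma~\ref{split}, the zero values need only be checked on the whole of $\Lambda_l$ for $l \neq k$, and on the two maximal proper intervals of $\Lambda_k$.

Suppose that $l \neq k$. Regard a letter $j$ as exchanging the contents of positions $j$ and $j+1$. Then $v$ carries the contents of $[k]$ to the last $k$ positions. The letter belonging to a box $(\alpha',\beta')$ moves the item that began at $k+1-\alpha'$ to the right, past the item that began at $k+\beta'$. Choose an $l$-set $S$ with $S \subseteq [k] \setminus \{k+1-\alpha\}$ if $l < k$, and with $S \supseteq [k] \cup \{k+\beta\}$ if $l > k$. Starting from $S$, each exchange either fixes the current set or moves one element to the right, and the exchange belonging to $B$ fixes it. We obtain a path of cost zero for $v_B$, from $S$ to a set $T$ with $h_{n-k}(T) = h_{n-k}(\top_l)$. Also $h_k(S) = h_k(\bot_l)$. So the boxes between $\bot_l$ and $S$ can be added at no cost during $u$, and those between $T$ and $\top_l$ during $u'$. Thus $K_{\bot_l,\top_l}(uv_Bu') = 0$.

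Now consider $\Lambda_k$. Let $R' = [k-1] \times [n-k-1]$, which may be empty. Map $R'$ into $R_k$ by adding $(1,1)$ to each box that is at least $B$ and fixing the others. This map is injective, preserves order and colour, and misses $B$. Hence some scattered subword of $v_B$ lists the colours of a linear extension of $R'$.

Starting from the empty down-set, we can therefore add $R'$ at no cost during $v_B$. The remaining boxes other than $(k,n-k)$ do not have colour $n-k$, so they can be added during $u'$. Likewise, starting from $\{(1,1)\}$, we can complete the first row and column during $u$, and add $R' + (1,1)$ during $v_B$. This deals with both maximal proper intervals.

Finally, a path of cost zero from $\bot_k$ to $\top_k$ could not add its first box during $u$, nor its last during $u'$. It would have to add all $k(n-k)$ boxes during $v_B$, which is one letter too short. Cost 1 is attained by following the linear extension and adding $B$ in the same step as a neighbour of $B$ in that list. Restoring the deleted letter removes this cost and increases no other, so $uvu'$ is free.
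\end{proof}

We now pass from $\rho$ to an arbitrary representation. The critical nodes in the proof below are a standard tool of max-plus spectral theory; see \cite{BCOQ}.

\begin{lemma} \label{reduce}
Let $\sigma \colon \Pb_n \to M_d(\Tb)$ be a faithful representation. Then some subset $Z \subseteq [d]$ carries a height system such that
\begin{enumerate}[(i)]
\item tariffs that are equivalent in $\Lambda$ are equivalent in $Z$;
\item tariffs that are free in $Z$ are free in $\Lambda$;
\item if $\sigma$ is block diagonal and $s \preceq t$, then $s$ and $t$ lie in the same block.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: limits along powers of $c$.} Choose $g$ by applying Lemma~\ref{affine} to $\sigma(c)$. For $\lambda \in \R$ and $x \in \Pb_n$, define a matrix $\tau(x) = \tau_\lambda(x)$ over $\Tb$ by
\[ \tau(x)_{s,t} = \lim_{M \to \infty} \left( \sigma(c^{gM}x)_{s,t} - \lambda|c^{gM}x| \right), \]
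and put $E = \tau(e)$. Note that $\tau(c^gx) = \tau(x)$. We claim that
\begin{equation} \label{super}
\tau(xy)_{s,t} \geq \tau(x)_{s,z} + \tau(y)_{z,t} \quad \text{for all } z \in [d],
\end{equation}
with equality for some $z$ when the left side is finite.

Let $f$, $f_z$ and $f'_z$ be the eventually affine functions whose limits define the three terms. Since $c$ is central,
\[ f(M+M') = \max_z \left( f_z(M) + f'_z(M') \right). \]
Inequality (\ref{super}) is trivial if a term on its right is $-\infty$, and otherwise follows by taking limits. If its left side is finite, then $f$ is eventually a real constant. Finitely many lines cannot cover a quadrant of $\Z^2$, so for some $z$ the function $f_z(M) + f'_z(M')$ equals this constant for all large $M$ and $M'$. Then $f_z$ and $f'_z$ are eventually constant, and the claim follows.

\emph{Step 2: the set $Z$.} Call $s$ \emph{critical} for $\lambda$ if $E_{s,s} = 0$. By (\ref{super}), the condition $E_{s,t} + E_{t,s} = 0$ defines an equivalence relation on the critical nodes. Let $Z_\lambda$ contain one node from each class. A node is critical for at most one $\lambda$, so the union $Z$ of the sets $Z_\lambda$ is disjoint. Put $s \preceq t$ if $s$ and $t$ lie in the same $Z_\lambda$ and the corresponding entry $E_{s,t}$ is finite.

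This relation is reflexive and satisfies (iii). For a sequence as in (H2), inequality (\ref{super}) shows that $E_{z_i,z_j} \neq -\infty$ for all $i \leq j$, and then that $E_{z_i,z_j} = +\infty$ would force $E_{z_0,z_m} = +\infty$. So (H2) holds.

We next show that, if $\tau(xy)_{s,t}$ is finite, then
\begin{equation} \label{factor}
\tau(xy)_{s,t} = \tau(x)_{s,z} + \tau(y)_{z,t} \quad \text{for some } z \in Z_\lambda.
\end{equation}
Choose $z_0 \in [d]$ giving equality in (\ref{super}). Using $y = ey$, choose $z_1,\dots,z_d$ successively so that $\tau(y)_{z_{i-1},t} = E_{z_{i-1},z_i} + \tau(y)_{z_i,t}$. All these terms are finite. Some node $z$ occurs twice among $z_0,\dots,z_d$, and the entries of $E$ between the two occurrences sum to zero, so $E_{z,z} \geq 0$. Also $E_{z,z} + \tau(y)_{z,t} \leq \tau(y)_{z,t}$, so $z$ is critical. By (\ref{super}), we may absorb the entries of $E$ preceding $z$ into $\tau(x)_{s,z}$, so $z$ also gives equality in (\ref{super}). Finally, if $z' \in Z_\lambda$ represents $z$, then inserting $E_{z,z'} + E_{z',z} = 0$ shows that $z'$ gives equality too.

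\emph{Step 3: the heights.} Fix $j \in [n-1]$. As $\tau(b_j^ga_j^g) = E$, equation (\ref{factor}) provides a map $\kappa \colon Z_\lambda \to Z_\lambda$ with
\[ \tau(b_j^g)_{s,\kappa(s)} + \tau(a_j^g)_{\kappa(s),s} = 0. \]
If $\kappa(s) = \kappa(t)$, then $0 \leq E_{s,t} + E_{t,s} \leq E_{s,s} = 0$, so $s = t$. Thus $\kappa$ is a permutation, and $\kappa^g$ is the identity. Put $G = g^2$. Summing the displayed equation over $s, \kappa(s), \dots, \kappa^{g-1}(s)$ gives
\[ 0 \leq \tau(b_j^G)_{s,s} + \tau(a_j^G)_{s,s} \leq E_{s,s} = 0. \]
We may therefore define a real number $h_j(s)$ by
\[ Gh_j(s) = \tau(a_j^G)_{s,s} = -\tau(b_j^G)_{s,s}. \]

Let $p \in G\N_0^{n-1}$ and $s,t \in Z_\lambda$. By (\ref{super}),
\begin{equation} \label{loops}
\tau(a^p)_{s,s} \geq \ip{p}{h(s)}, \qquad \tau(b^p)_{s,s} \geq -\ip{p}{h(s)}.
\end{equation}
Hence, for every $x \in \Pb_n$,
\[ \tau(x)_{s,t} = \tau(b^pa^px)_{s,t} \geq -\ip{p}{h(s)} + \tau(a^px)_{s,t} \geq \tau(x)_{s,t}. \]
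So $\tau(a^px)_{s,t} = \ip{p}{h(s)} + \tau(x)_{s,t}$. In the same way, starting from $xb^pa^p$, we get $\tau(xb^p)_{s,t} = \tau(x)_{s,t} - \ip{p}{h(t)}$. In particular,
\begin{equation} \label{peak}
\tau(a^pb^p)_{s,t} = E_{s,t} + \ip{p}{h(s) - h(t)}.
\end{equation}
Moreover, $\ip{p}{h(s)} + E_{s,t} = \tau(a^p)_{s,t} \geq E_{s,t} + \ip{p}{h(t)}$, which proves (H1).

\emph{Step 4: proof of (i).} Let $N$ be a multiple of $G$, let $x = x_N(\q)$ be as in (\ref{test}), and put $p = NP\one$. Since $p \geq p_i$, Lemma~\ref{columns} gives $b^pa^{p_i}b^{p_i} = c^{|p_i|}b^p$. Thus $b^pxa^p$ is a power of $c^g$. For $s,t \in Z_\lambda$, it follows that
\[ E_{s,t} + \ip{p_1}{h(s)-h(t)} \leq \tau(x)_{s,t} \leq E_{s,t} + \ip{p}{h(s)-h(t)}. \]
Here the lower bound comes from (\ref{super}) and (\ref{peak}), by moving to $t$ in the first factor, and the upper bound comes from (\ref{super}) and (\ref{loops}). Hence $\tau(x)_{s,t}$ is finite if and only if $s \preceq t$. In that case, (\ref{super}), (\ref{factor}) and (\ref{peak}) give
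\begin{equation} \label{formula}
\tau(x_N(\q))_{s,t} = NP\ip{\one}{h(s)-h(t)} + \max_\gamma \big( E(\gamma) - N\cost_\q(\gamma) \big),
\end{equation}
where $\gamma = (z_0,\dots,z_m)$ runs over the paths from $s$ to $t$, and $E(\gamma) = \sum_i E_{z_{i-1},z_i}$. Dividing by $N$ and letting $N \to \infty$ recovers $K_{s,t}(\q)$. So (i) follows from (\ref{equiv}).

\emph{Step 5: proof of (ii).} Let $\q$ be free in $Z$, and put $x = x_N(\q)$ and $x' = x_N(2\q)$. Take a multiple $N$ of $G$ so large that all the maxima in (\ref{formula}), for both tariffs, are attained on paths of cost zero. These paths are the same for both tariffs, so $\tau_\lambda(x)_{s,t} = \tau_\lambda(x')_{s,t}$ whenever $s \preceq t$ in $Z_\lambda$.

We may also arrange that the $N$th power of every $d \times d$ pattern is idempotent. The elements $x$ and $x'$ are products of the same sequence of words, each raised to some positive multiple of $N$. So $\sigma(x)$ and $\sigma(x')$ have the same pattern.

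Now take any $s,t \in [d]$, and compare $\sigma(c^{gM}x)_{s,t}$ with $\sigma(c^{gM}x')_{s,t}$ for large $M$. If either is infinite, then they are equal. Otherwise both are affine in $M$, and we can choose $\lambda$ so that $\tau(x)_{s,t}$ is finite. Two applications of (\ref{factor}) give $s',t' \in Z_\lambda$ with
\[ \tau(x)_{s,t} = E_{s,s'} + \tau(x)_{s',t'} + E_{t',t}. \]
By Step 4, $s' \preceq t'$, so we may replace $x$ by $x'$ on the right. Therefore $\tau(x)_{s,t} \leq \tau(x')_{s,t}$. Since $|x| = |x'|$, the first affine function is eventually at most the second, and by symmetry they are equal.

Thus $\sigma(c^{gM}x) = \sigma(c^{gM}x')$ for large $M$. As $\sigma$ is faithful and $c$ is cancellable, $x = x'$. By (\ref{equiv}), the tariffs $\q$ and $2\q$ are equivalent in $\Lambda$, so $\q$ is free in $\Lambda$.
\end{proof}

\section{Plactic Dimensions} \label{dims}
We first show that the height system of a faithful representation contains a copy of each $\Lambda_k$, and bound the size of the union of these copies. We then construct representations in which they overlap as much as possible.

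\begin{definition}
Let $m \geq 1$ and $0 \leq k \leq m$. A \emph{$k$-layer} in $\R^{m-1}$ is a set of the form
\[ \big\{ \big(\phi_1(h_1(S)),\dots,\phi_{m-1}(h_{m-1}(S))\big) : S \subseteq [m],\ |S| = k \big\}, \]
where the functions $\phi_j \colon \Z \to \R$ are strictly increasing. It has $\binom{m}{k}$ points.
\end{definition}

\begin{lemma} \label{layers}
Let $Z$ be a height system satisfying (i) and (ii) of Lemma~\ref{reduce}, and let $k \in [n-1]$. Then, for some $s \in Z$, the set $\{h(z) : s \preceq z\}$ contains a $k$-layer.
\end{lemma}
\begin{proof}
Call $h(z) - h(z')$ the \emph{drop} of a step from $z$ to $z'$. We first show that two consecutive drops $\delta\varepsilon_i$ and $\delta'\varepsilon_j$ in a path, with $|i-j| \geq 2$, can be interchanged by changing only the node between them. The tariffs
\[ \big(\one,\ n^2(\one - \varepsilon_i),\ n^2(\one - \varepsilon_j)\big) \quad \text{and} \quad \big(\one,\ n^2(\one - \varepsilon_j),\ n^2(\one - \varepsilon_i)\big) \]
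are equivalent in $\Lambda$. Indeed, adding all the required boxes in the first step costs less than $n^2$, so the last two steps of a cheapest path cost nothing. These steps involve the disjoint pairs $\{i,i+1\}$ and $\{j,j+1\}$, so they can be taken in either order.

By (i), the two tariffs are equivalent in $Z$. The first has cost zero between the ends of our two steps, and hence so does the second. A path of cost zero for the second has drops $0$, $\delta'\varepsilon_j$, $\delta\varepsilon_i$. By (H2) its first two steps can be merged, which gives the interchange.

By Lemma~\ref{corner}, the tariffs $uv_Bu'$ for $B \in R_k$ are all equivalent in $\Lambda$, and are not free there. By (i) and (ii), the same is true in $Z$. So there is a single pair $s \preceq t$ with $K_{s,t}(uv_Bu') > 0$ for every $B$. On the other hand, $uvu'$ is equivalent in $\Lambda$ to the tariff $(0)$. By (i), there is a path from $s$ to $t$ of cost zero for $uvu'$.

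In this path, the step belonging to a box $B$ of colour $j$ has drop $\delta_B\varepsilon_j$ for some $\delta_B \geq 0$. If $\delta_B = 0$, then merging this step with the previous one would give a path of cost zero for $uv_Bu'$. Hence $\delta_B > 0$ for every $B$.

Any two linear extensions of $R_k$ are connected by interchanges of adjacent incomparable boxes. By the first part of the proof, we can therefore arrange the drops belonging to $v$ according to any linear extension, keeping fixed the node $z_0$ reached after $u$. Every down-set is an initial segment of a linear extension. So, for each $S \in \Lambda_k$, there is a node $z_S$ with $s \preceq z_S$ and
\[ h_j(z_S) = h_j(z_0) - \sum_B \delta_B \qquad (j \in [n-1]), \]
where $B$ runs over the first $h_j(\bot_k) - h_j(S)$ boxes of colour $j$. The right side is a strictly increasing function of $h_j(S)$, so the points $h(z_S)$ form a $k$-layer.
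\end{proof}

\begin{lemma} \label{pack}
If $X \subseteq \R^{n-1}$ contains a $k$-layer for every $k \in [n-1]$, then $|X| \geq 2^{n-1}$.
\end{lemma}
\begin{proof}
For an interval of integers $I = [a,b]$, put
\[ w_m(I) = \binom{(a-1) + (m-1-b)}{a-1} \quad \text{if } 1 \leq a \leq b \leq m-1, \]
and $w_m(I) = 0$ otherwise. Write $I - 1 = [a-1,b-1]$. By Pascal's rule,
\begin{equation} \label{pascal}
w_m(I) = w_{m-1}(I) + w_{m-1}(I-1) \quad \text{for } I \subsetneq [m-1].
\end{equation}
For $I = [m-1]$, the left side is 1 and the right side is 0. Let $\Phi_m(A)$ be the sum of $w_m(I)$ over all intervals $I$ that meet $A$.

We prove the following by induction on $m$: if $\emptyset \neq A \subseteq \{0,\dots,m\}$ and $X \subseteq \R^{m-1}$ contains a $k$-layer for each $k \in A$, then $|X| \geq 1 + \Phi_m(A)$. This suffices, since
\[ \Phi_n([n-1]) = \sum_{\substack{i,j \geq 0 \\ i + j \leq n-2}} \binom{i+j}{i} = 2^{n-1} - 1. \]

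The statement is trivial if $A \subseteq \{0,m\}$, which includes the case $m = 1$. Otherwise, deleting $0$ and $m$ from $A$ does not change $\Phi_m(A)$, so assume that $A \subseteq [m-1]$. Choose one layer for each $k \in A$. Its first coordinate takes two values $x_k < y_k$, according as $1 \notin S$ or $1 \in S$. Its slices at $x_k$ and at $y_k$ are a $k$-layer and a $(k-1)$-layer in $\R^{m-2}$, respectively. Let $V$ be the set of all these values, and for $x \in V$ put
\[ A_x = \{k \in A : x_k = x\}, \qquad B_x = \{k \in A : y_k = x\}. \]
Applying the inductive hypothesis to each slice of $X$ gives
\begin{equation} \label{slices}
|X| \geq |V| + \sum_{x \in V} \Phi_{m-1}\big(A_x \cup (B_x - 1)\big).
\end{equation}
If $[a,b] \subseteq [m-2]$ meets both $A_x$ and $B_x - 1$, then $[a,b+1]$ meets both $A_x$ and $B_x$, and $w_m([a,b+1]) = w_{m-1}([a,b])$. By inclusion and exclusion, the summand for $x$ in (\ref{slices}) is therefore at least
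\begin{equation} \label{three}
\sum_{I \text{ meets } A_x} w_{m-1}(I) \; + \sum_{I \text{ meets } B_x} w_{m-1}(I-1) \; - \sum_{I \text{ meets both}} w_m(I),
\end{equation}
where $I$ runs over the subintervals of $[m-1]$.

Fix such an $I$ meeting $A$, and let $r$ be the number of $x \in V$ for which $I$ meets both $A_x$ and $B_x$. When $x$ is the least $x_k$ with $k \in A \cap I$, the interval $I$ meets $A_x$ but not $B_x$. When $x$ is the greatest such $y_k$, it meets $B_x$ but not $A_x$. So, on summing (\ref{three}) over $x$, the contribution of $I$ is at least
\[ (r+1)\big(w_{m-1}(I) + w_{m-1}(I-1)\big) - r\,w_m(I). \]
If $I \neq [m-1]$, this equals $w_m(I)$ by (\ref{pascal}). If $I = [m-1]$, it equals $-r$; but $|V| \geq r+2$, so together with the term $|V|$ in (\ref{slices}) we obtain at least $2 = 1 + w_m(I)$. Adding these contributions completes the induction.
\end{proof}

\begin{theorem} \label{lower}
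Every faithful representation of $\Pb_n$ over $\T$ or $\Tb$ has dimension at least $2^{n-1}$. If the representation is block diagonal, then one of its blocks has dimension at least $\binom{n}{\floor{n/2}}$.
\end{theorem}
\begin{proof}
Let $d$ be the dimension, and take $Z \subseteq [d]$ from Lemma~\ref{reduce}. By Lemma~\ref{layers}, the set $h(Z)$ contains a $k$-layer for every $k \in [n-1]$. Hence $d \geq |h(Z)| \geq 2^{n-1}$ by Lemma~\ref{pack}. Lemma~\ref{layers} with $k = \floor{n/2}$ also gives a node $s$ with $s \preceq z$ for at least $\binom{n}{\floor{n/2}}$ nodes $z$. These lie in one block by Lemma~\ref{reduce}(iii).
\end{proof}

\begin{theorem} \label{upper}
The monoid $\Pb_n$ embeds in $UT_{2^{n-1}}(\Tb)$ and in $UT_{2^{n-1}+3}(\T)$.
\end{theorem}
\begin{proof}
Let $X$ be the set of $x \in \Z^n$ with
\[ x_1 + \cdots + x_n = 0, \qquad x_2,\dots,x_{n-1} \in \{0,1\}, \qquad 0 \leq x_n - x_1 \leq 3. \]
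Put $\nu(x) = x_n - x_1$ and $\mu(x) = -x_1 - x_n = x_2 + \cdots + x_{n-1}$. For each choice of the middle coordinates, two values of $\nu$ have the same parity as $\mu$, so $|X| = 2^{n-1}$. Order $X$ by putting $x \preceq x'$ if $x_1 + \cdots + x_j \geq x'_1 + \cdots + x'_j$ for every $j$. In that case the integers $i = x_1 - x'_1$ and $i' = x'_n - x_n$ are non-negative, and
\begin{equation} \label{numu}
\nu(x') - \nu(x) = i + i', \qquad \mu(x') - \mu(x) = i - i'.
\end{equation}

For $k \in [n-1]$, let $\alpha_k$ and $\beta_k$ be the integers with $\alpha_k + \beta_k = -k$ and $\beta_k - \alpha_k \in \{1,2\}$, and let
\[ Q_k = \{x \in X : x_1 - \alpha_k \in \{0,1\},\ x_n - \beta_k \in \{0,1\}\}. \]
The map $S \mapsto \alpha_k\varepsilon_1 + \beta_k\varepsilon_n + \sum_{j \in S}\varepsilon_j$ is an order isomorphism from $\Lambda_k$ to $Q_k$. Any element of $X$ lying between two elements of $Q_k$ belongs to $Q_k$.

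Call a pair $x \preceq x'$ \emph{near} if it lies in some $Q_k$, and \emph{far} otherwise. If $i,i' \leq 1$, then the pair is near. Indeed, if $\nu(x) \leq 1$, then $k = \mu(x)+1$ has $(\alpha_k,\beta_k) = (x_1 - 1,x_n)$. Otherwise $\nu(x') \geq 2$, and $k = \mu(x')+1$ has $(\alpha_k,\beta_k) = (x'_1,x'_n - 1)$. By (\ref{numu}), every far pair therefore satisfies
\begin{equation} \label{far}
\nu(x') - \nu(x) = 3, \quad \text{or} \quad \nu(x') - \nu(x) = 2 = |\mu(x') - \mu(x)|.
\end{equation}

For a letter $\ell \in [n]$, define a matrix indexed by $X$ by
\[ \theta(\ell)_{x,x'} = \begin{cases}
1 + \max\{z_\ell : x \preceq z \preceq x'\} & \text{if } x \preceq x' \text{ is near}, \\
+\infty & \text{if } x \preceq x' \text{ is far}, \\
-\infty & \text{if } x \not\preceq x'.
\end{cases} \]
Extend $\theta$ multiplicatively to words, sending the empty word to the identity matrix. Let $w$ be a non-empty word. If $x,x' \in Q_k$ correspond to $S,T \in \Lambda_k$, then
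\begin{equation} \label{restrict}
\theta(w)_{x,x'} = \rho(w)_{S,T} + \alpha_k|w|_1 + \beta_k|w|_n + |w|.
\end{equation}
This holds for letters by definition, and for longer words because every chain from $x$ to $x'$ stays in $Q_k$. The entries of $\theta(w)$ at far pairs are $+\infty$, and those with $x \not\preceq x'$ are $-\infty$. Hence $\theta$ is well defined on $\Pb_n$.

Since $(\alpha_1,\beta_1) = (-1,0)$, the diagonal entries on $Q_1$ are $|w|_j - |w|_1 + |w|$ for $j \in [n]$. These determine $|w|$ and every $|w|_j$, so (\ref{restrict}) recovers $\rho(w)$ on $\Lambda_k$ for all $k \in [n-1]$. The entries of $\rho(w)$ on $\Lambda_0$ and $\Lambda_n$ are $0$ and $|w|$. Thus $\theta$ is faithful, and it is upper triangular with respect to any linear extension of $X$.

It remains to replace $+\infty$ by three extra nodes. For $r \in \{0,1,2\}$, with congruences taken modulo 3, let
\begin{align*}
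D_r &= \{x : \nu(x) = 1,\ \mu(x) \equiv r\} \cup \{x : \nu(x) = 0,\ \mu(x) \not\equiv r\}, \\
U_r &= \{x : \nu(x) = 2,\ \mu(x) \equiv r\} \cup \{x : \nu(x) = 3,\ \mu(x) \not\equiv r\}.
\end{align*}
By (\ref{numu}), $D_r$ is a down-set and $U_r$ is an up-set of $X$. By (\ref{far}), every far pair lies in some $D_r \times U_r$: take $r \equiv \mu(x')$ if the values of $\nu$ are $0,2$, take $r \equiv \mu(x)$ if they are $1,3$, and take $r$ congruent to neither if they are $0,3$.

On the other hand, no $Q_k$ meets both $D_r$ and $U_r$. This is because, within $Q_k$, values of $\nu$ differ by at most 2, a difference of 1 forces the values of $\mu$ to differ by 1, and a difference of 2 forces them to be equal.

Adjoin nodes $\omega_0,\omega_1,\omega_2$, put $\omega_r$ above $D_r$ and below $U_r$, and take the reflexive transitive closure. Setting $\nu(\omega_r) = 3/2$ shows that this is a partial order in which no chain contains two different new nodes. By the previous paragraph, no new node lies between two elements of $Q_k$, so the chains between elements of $Q_k$ are unchanged. Every comparable pair $x \preceq x'$ other than the near pairs of $X$ satisfies $x \preceq \omega_r \preceq x'$ for some $r$.

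Let $H$ be the largest finite entry of the matrices $\theta(\ell)$. Define $\theta'(\ell)$ on the enlarged poset to agree with $\theta(\ell)$ at near pairs, to be $H$ at all other pairs $x \preceq x'$ (including $x = x' = \omega_r$), and to be $-\infty$ elsewhere. Then (\ref{restrict}) holds for $\theta'$. At every other pair $x \preceq x'$ we have $\theta'(w)_{x,x'} = H|w|$ for all non-empty $w$, since no step has weight above $H$, and for $|w| \geq 2$ a path can wait at a suitable $\omega_r$. As before, $\theta'$ is a faithful upper triangular representation of $\Pb_n$, and its entries lie in $\T$.
\end{proof}

Combining the two theorems gives our main result.

\begin{corollary} \label{main}
The least dimension of a faithful representation of $\Pb_n$ over $\T$ lies between $2^{n-1}$ and $2^{n-1}+3$. Over $\Tb$ it is exactly $2^{n-1}$. The same statements hold for upper triangular representations.
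\end{corollary}

\begin{remark}
For $n = 10$, the representation in \cite{JK} has dimension $1024$, or $1022$ without its two blocks of size one, and the lower bound from \cite{Aird1,JK} for triangular representations is $10$. By Corollary~\ref{main}, the least dimension is between $512$ and $515$.
\end{remark}

\begin{corollary}
The monoid $\Pb_n$ embeds in a finite direct power of $M_d(\T)$ if and only if $d \geq \binom{n}{\floor{n/2}}$, and likewise for $UT_d(\T)$. In particular, for $n \geq 4$ it embeds in no finite direct power of $M_n(\T)$.
\end{corollary}
\begin{proof}
Such an embedding is a faithful block diagonal representation with blocks of dimension $d$, so the condition is necessary by Theorem~\ref{lower}. Conversely, the blocks of $\rho$ are upper triangular with respect to linear extensions of the posets $\Lambda_k$, and can be padded with $-\infty$ to any dimension $d \geq \binom{n}{\floor{n/2}}$.
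\end{proof}

The three extra nodes in Theorem~\ref{upper} serve only to imitate $+\infty$. We have not shown that they are needed, and so we end with the following.

\begin{question}
Is the least dimension of a faithful representation of $\Pb_n$ over $\T$ equal to $2^{n-1}+3$ for all sufficiently large $n$?
\end{question}

\end{document}
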